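\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Defi}[Theo]{Definition}

\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}

\begin{document}

\title[Boolean radii via Riesz products]{Bohr's phenomenon on the Boolean cube\\ via Riesz products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant, Masty{\l}o and P\'erez proved that the class of functions $f\colon\{-1,1\}^N\to\R$ with $|\E f|\le(1-\delta)\|f\|_\infty$ has Boolean radius of order $(N\log(2/\delta))^{-1/2}$, uniformly for $2^{-N}\le\delta\le1$. We give a proof of about one page, with explicit constants, from the inequalities of H\"older and Khintchine. The lower bound compares an even moment with that of a Riesz product, and the upper bound uses only the linear part of one function. The same ideas give short proofs of their theorems on threshold functions, functions of bounded degree and homogeneous functions. In the homogeneous case we need neither hypercontractivity nor the subexponential Bohnenblust--Hille inequality.
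\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bohr \cite{Bohr}, a power series $\sum c_nz^n$ bounded by $1$ on the unit disc satisfies $\sum|c_n|3^{-n}\le1$. Boas and Khavinson \cite{BK} studied the radius that replaces $1/3$ on the $N$-dimensional polydisc, and Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} showed that it is asymptotic to $\sqrt{(\log N)/N}$. Defant, Masty{\l}o and P\'erez \cite{DMP} developed the corresponding theory on the Boolean cube. Our purpose is to give simpler proofs of their theorems.

Let $\sigma$ be the uniform probability measure on $\{\pm1\}^N$. Expectations and the norms $\|\cdot\|_p$ refer to $\sigma$. We write $[N]=\{1,\dots,N\}$ and $x^S=\prod_{i\in S}x_i$, and we put $\sign0=1$. A function $f\colon\{\pm1\}^N\to\R$ has the expansion $f=\sum_{S\subset[N]}\widehat f(S)x^S$, where $\widehat f(S)=\E[fx^S]$. It has degree at most $d$ if only sets with $|S|\le d$ occur, and it is $m$-homogeneous if only sets with $|S|=m$ occur. Throughout,
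\[
M_r(f)=\sum_{S\subset[N]}|\widehat f(S)|\,r^{|S|},\qquad s(x)=x_1+\dots+x_N .
\]

\begin{Defi}[\cite{DMP}]
The Boolean radii of a function $f$ and of a class $\mathcal F$ are
\[
\rho(f)=\sup\{r\ge0\colon M_r(f)\le\|f\|_\infty\},\qquad
\rho(\mathcal F)=\inf_{f\in\mathcal F}\rho(f).
\]
\end{Defi}

Constant functions have infinite radius and can be ignored. We keep the notation of \cite{DMP} for the following classes of real functions on $\{\pm1\}^N$:
\begin{itemize}
\item[] $\B^N$: all functions;
\item[] $\B^N_\delta$: those with $|\E f|\le(1-\delta)\|f\|_\infty$;
\item[] $\B^N_{\le d}$: those of degree at most $d$;
\item[] $\B^N_{=m}$: the $m$-homogeneous ones;
\item[] $\B^N_{\mathrm{hom}}$: the union of the classes $\B^N_{=m}$.
\end{itemize}

Our first target is \cite[Theorem 5.1]{DMP}, which the introduction of that article calls the main result of its last section and which has the longest proof there. We obtain it in the form
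\begin{equation}\label{main}
\frac{1}{3\sqrt{N\log(2/\delta)}}\le\rho(\B^N_\delta)\le\frac{5}{\sqrt{N\log(2/\delta)}},
\qquad 2^{-N}\le\delta\le1 .
\end{equation}
Since \cite{DMP} has a principal theorem for each of the other classes, we prove these at full strength as well. We do not revisit its corollary on the exact asymptotic constant for the majority function. All numbering and all comparisons of proofs refer to the arXiv version of July 2017.

In Section \ref{sec:all} we restate the problem for nonnegative functions, which gives $\rho(\B^N)=2^{1/N}-1$ at once.

Section \ref{sec:biased} contains the proof of \eqref{main}. In \cite{DMP} the lower bound uses the Bonami--Gross hypercontractive inequality on each Fourier level. The upper bound goes through the whole spectrum of the threshold functions $\sign(s-\alpha)$. It requires a generating function and its maximum on circles, Bohr's theorem, and McKay's estimate for binomial tails. We replace the first argument by one moment comparison (Lemma \ref{riesz}), and the second by a conjunction of majorities, whose mean is known exactly. The order of the radius of threshold functions then becomes an application.

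Section \ref{sec:degree} treats $\B^N_{\le d}$ in the same way. It is the only place where we quote a consequence of hypercontractivity.

In Section \ref{sec:hom} we estimate $\rho(\B^N_{=m})$ and deduce $\rho(\B^N_{\mathrm{hom}})\sim\sqrt{(\log N)/N}$. The lower bound in \cite{DMP}, like its extension to cyclic groups in \cite{PR}, comes from a subexponential Bohnenblust--Hille inequality. That inequality is proved in \cite{DMP2,PR} by a recursion between optimal constants, using a block form of Blei's inequality, hypercontractivity and a polarization estimate. Polynomial constants are now known \cite{Iv,STV}, following \cite{PT}. They give a better error factor, but use hypercontractivity together with a weighted bootstrap. The elementary induction in \cite{IRRRY} loses a factor $e^{O(m^2)}$, which is too large for this problem. We estimate $M_1(f)$ directly, by applying Lemma \ref{riesz} to test functions for the derivatives of $f$.

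Several proofs use Khintchine's inequality in the weak form
\begin{equation}\label{khin}
\E\Big|\sum_i a_ix_i\Big|\ge\frac12\Big(\sum_i a_i^2\Big)^{1/2}.
\end{equation}
For $X=\sum a_ix_i$, it follows from $\E X^4\le3(\E X^2)^2$ and H\"older's inequality $(\E X^2)^3\le(\E|X|)^2\,\E X^4$.

\section{Case 1: Arbitrary functions}\label{sec:all}

\begin{Theo}[{\cite[Theorem 2.1]{DMP}}]\label{thm:all}
For every $N$ we have $\rho(\B^N)=2^{1/N}-1$.
\end{Theo}

Call $f$ \emph{normalized} if $\|f\|_\infty=1$ and $\E f\ge0$. Multiplication by a nonzero scalar preserves the radius and each of our classes, so lower bounds need only be checked for normalized functions.

\begin{Lemm}\label{reduction}
Suppose that $\|f\|_\infty\le1$ and $\E f\ge0$, and put $g=1-f$, so that $0\le g\le2$. Then
\[
M_r(f)\le1\quad\Longleftrightarrow\quad M_r(g)\le2\,\E g .
\]
In particular, $\rho(f)\le\E g/\E[gs]$ whenever $\E[gs]>0$.
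\end{Lemm}

\begin{proof}
The equivalence follows from $M_r(f)=(1-\E g)+(M_r(g)-\E g)$. For the last assertion take $r=\rho(f)$ and keep only the levels $0$ and $1$, which gives $M_r(g)\ge\E g+r\,\E[gs]$.
\end{proof}

For a set $A$ with $0<\sigma(A)\le1/2$, put $f_A=1-2\cdot\mathbf 1_A$. This function is normalized, and it belongs to $\B^N_\delta$ exactly when $\delta\le2\sigma(A)$. By the lemma,
\begin{equation}\label{sets}
\rho(f_A)\le\frac1{\E[s\mid A]}\qquad\text{if }\E[s\mid A]>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $f$ be normalized. Since $g=1-f\ge0$, we have $|\widehat g(S)|\le\E g$ for all $S$. Hence $M_r(g)\le(1+r)^N\E g$, with equality if $f=f_A$ and $A$ is a single point. Apply Lemma \ref{reduction}.
\end{proof}

\section{Case 2: Functions with a bound on the mean}\label{sec:biased}

\begin{Theo}[{\cite[Theorem 5.1]{DMP}}]\label{thm:biased}
Let $2^{-N}\le\delta\le1$ and $L=\log(2/\delta)$. Then
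\[
\frac1{3\sqrt{NL}}\le\rho(\B^N_\delta)\le\frac5{\sqrt{NL}} .
\]
The lower bound holds for all $0<\delta\le1$.
\end{Theo}

\subsection*{Lower bound}
The use of an exponent of order $L$, or of its conjugate, is familiar from the level-$k$ inequalities \cite[Chapter 9]{OD}, which are also the model for \cite{DMP}. Hypercontractivity is unnecessary here because the function dual to $M_r$ has coefficients of known modulus. We can therefore use the Hardy--Littlewood majorant principle for even exponents \cite{HL}, with a Riesz product as the majorant.

\begin{Lemm}\label{riesz}
Let $P=\sum_Sc_Sx^S$ have real coefficients with $|c_S|\le r^{|S|}$. Then $\|P\|_q\le e^{qNr^2/2}$ for every even integer $q\ge2$.
\end{Lemm}

\begin{proof}
Expand $\E P^q$. Each expectation $\E[x^{S_1}\cdots x^{S_q}]$ is $0$ or $1$, so the sum does not decrease when every $c_S$ is replaced by $r^{|S|}$. Thus
\[
\E P^q\le\E\prod_{i=1}^N(1+rx_i)^q
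=\Big(\sum_j\binom q{2j}r^{2j}\Big)^N
\le(\cosh qr)^N\le e^{q^2Nr^2/2}.\qedhere
\]
\end{proof}

\begin{Prop}\label{second}
Let $g\ge0$ satisfy $\E g^2\le e^L(\E g)^2$, where $L\ge2/3$. Then $M_r(g)\le2\,\E g$ for $r=1/(3\sqrt{NL})$.
\end{Prop}

\begin{proof}
Since $3L\ge2$, there is an even integer $q\in[3L,6L]$. Let $P=\sum_S\sign(\widehat g(S))\,r^{|S|}x^S$. H\"older's inequality and Lemma \ref{riesz} give
\[
M_r(g)=\E[gP]\le\|g\|_1^{1-2/q}\,\|g\|_2^{2/q}\,\|P\|_q
\le\exp\Big(\frac Lq+\frac q{18L}\Big)\,\E g .
\]
Each term in the exponent is at most $1/3$, and $e^{2/3}<2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:biased}]
Let $f\in\B^N_\delta$ be normalized and $g=1-f$. Then $0\le g\le2$ and $\E g\ge\delta$, so
\[
\E g^2\le2\,\E g\le(2/\delta)(\E g)^2 .
\]
As $L\ge\log2>2/3$, Proposition \ref{second} and Lemma \ref{reduction} apply.
\end{proof}

\subsection*{Upper bound}
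By \eqref{sets} we need a set of measure at least $\delta/2$ on which $s$ has a large mean. We construct it from independent blocks, a device used by Montgomery-Smith \cite{MS} to bound Rademacher tails from below.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:biased}]
Put $t=\log_2(2/\delta)\in[1,N+1]$ and $k=\min\{N,\lfloor t\rfloor\}$, so that $L/2\le t/2\le k\le t$. Let $n$ be the largest odd integer not exceeding $N/k$. Then $3n\ge n+2>N/k$.

Choose $k$ disjoint blocks of $n$ coordinates, and let $A$ be the set on which all $k$ block sums are positive. Since $n$ is odd, $\sigma(A)=2^{-k}\ge\delta/2$, and so $f_A\in\B^N_\delta$. By independence, symmetry and \eqref{khin},
\[
\E[s\mid A]=k\,\E|x_1+\dots+x_n|\ge\frac{k\sqrt n}2
\ge\sqrt{\frac{Nk}{12}}\ge\frac{\sqrt{NL}}5 .
\]
Now use \eqref{sets}.
\end{proof}

\subsection*{Threshold functions}
Let $\psi_{N,\alpha}=\sign(s-\alpha)$. The first Fourier level of such functions is well understood, even for arbitrary weights \cite{KK}, but the crudest estimate of it suffices here.

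\begin{Theo}[{\cite[Theorem 5.4]{DMP}}]
For $0\le\alpha<N$,
\[
\frac1{7(\alpha+\sqrt N)}\le\rho(\psi_{N,\alpha})\le\frac3{\alpha+\sqrt N}.
\]
\end{Theo}

\begin{proof}
Let $A=\{s\ge\alpha\}\cap\{s>0\}$. This set contains $(1,\dots,1)$, and $\sigma(A)\le1/2$. We have $\psi_{N,\alpha}=-f_A$ if $\alpha>0$, and $\psi_{N,\alpha}(x)=f_A(-x)$ if $\alpha=0$. In both cases $\rho(\psi_{N,\alpha})=\rho(f_A)$. Clearly $\E[s\mid A]\ge\alpha$, and
\[
\E[s\mid A]\ge\E[s\mid s>0]\ge\E|s|\ge\sqrt N/2 .
\]
Hence $3\,\E[s\mid A]\ge\alpha+\sqrt N$, and \eqref{sets} gives the upper bound.

For the lower bound we estimate $\sigma(A)$ by the usual change of measure. Put
\[
t=\min\{1,(\alpha+2\sqrt N)/N\},\qquad R=\prod_{i=1}^N(1+tx_i).
\]
Under the probability measure $R\,d\sigma$, the sum $s$ has mean $tN$ and variance at most $N$. If $t<1$, Chebyshev's inequality gives $\E[R\mathbf 1_A]\ge3/4$. If $t=1$, the measure is concentrated at $(1,\dots,1)$ and the same bound holds. By Cauchy--Schwarz,
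\[
9/16\le\sigma(A)\,\E R^2=\sigma(A)(1+t^2)^N\le\sigma(A)\,e^{Nt^2}.
\]
Therefore $N\log(1/\sigma(A))\le N+(\alpha+2\sqrt N)^2\le5(\alpha+\sqrt N)^2$. Apply the lower bound of Theorem \ref{thm:biased} with $\delta=2\sigma(A)$, and note that $3\sqrt5<7$.
\end{proof}

\section{Case 3: Functions of bounded degree}\label{sec:degree}

Affine functions satisfy $M_1(f)=\|f\|_\infty$, so $\rho(\B^N_{\le1})=\rho(\B^N_{=1})=1$. For higher degrees we have the following.

\begin{Theo}\label{thm:degree}
For $2\le d\le N$,
\[
\frac1{5\sqrt{Nd}}\le\rho(\B^N_{\le d})\le\frac3{\sqrt{Nd}} .
\]
\end{Theo}

This contains the lower bound $c_dN^{-1/2}$ and the upper bound $C_dN^{-(d-1)/(2d)}$ of \cite[Theorem 4.1]{DMP}. The sharp order is not new: it is attributed in \cite{DS} to the journal version of \cite{DMP}.

\begin{proof}
Let $f\in\B^N_{\le d}$ be normalized and $g=1-f$. Like every function of degree at most $d$, it satisfies $\|g\|_2\le e^d\|g\|_1$ \cite[Theorem 9.22]{OD}. Proposition \ref{second} with $L=2d$ and Lemma \ref{reduction} give the lower bound.

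For the upper bound take $k=\lfloor d/2\rfloor\ge d/3$ disjoint blocks of size $n=\lfloor N/k\rfloor\ge N/(2k)$. Let $y_j$ be the $j$th block sum divided by $\sqrt n$, and put $g=c\prod_{j=1}^k(1+y_j)^2$, with $c>0$ so small that $g\le1$. Then $f=1-g\in\B^N_{\le d}$. Since $\E(1+y_j)^2=\E[y_j(1+y_j)^2]=2$,
\[
\E[gs]/\E g=k\sqrt n\ge\sqrt{Nd/6},
\]
and Lemma \ref{reduction} finishes the proof.
\end{proof}

\section{Case 4: Homogeneous functions}\label{sec:hom}

Put $r_{m,N}=N^{1/(2m)}\binom Nm^{-1/(2m)}$. The next statement implies \cite[Theorem 3.1]{DMP}, with $C=e^{13}$.

\begin{Theo}\label{thm:hom}
For $1\le m\le N$,
\[
e^{-13\sqrt{(\log m)/m}}\;r_{m,N}\le\rho(\B^N_{=m})\le2^{1/m}\,r_{m,N}.
\]
\end{Theo}

\begin{Coro}[{\cite[Corollary 3.2]{DMP}}]\label{cor:hom}
As $N\to\infty$,
\[
\rho(\B^N_{\mathrm{hom}})=(1+o(1))\sqrt{(\log N)/N}.
\]
\end{Coro}

We need two lemmas. In both, $k\ge2$ is an integer and $p=2k/(k+1)$. The idea of working with this exponent for $k\approx\sqrt{m/\log m}$ comes from \cite{BPS} and was carried over to the cube in \cite{DMP2}. The first lemma takes the place of hypercontractivity.

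\begin{Lemm}\label{level}
If $h$ is $n$-homogeneous, then $M_1(h)\le(4e)^{n/k}\binom Nn^{1/2}\|h\|_p$.
\end{Lemm}

\begin{proof}
We may assume $n\ge1$. Let $P=\sum_{|S|=n}\sign(\widehat h(S))\,x^S$, so that $\|P\|_2^2=\binom Nn\ge(N/n)^n$. Lemma \ref{riesz}, applied to $r^nP$ with $q=4$ and $r^2=n/(4N)$, gives
\[
\|P\|_4\le(4eN/n)^{n/2}\le(4e)^{n/2}\|P\|_2 .
\]
By H\"older's inequality, $M_1(h)=\E[hP]\le\|h\|_p\,\|P\|_2^{1-2/k}\,\|P\|_4^{2/k}$.
\end{proof}

The expansion of $f$ defines a polynomial on $\R^N$ which is affine in each variable, and hence bounded by $\|f\|_\infty$ on $[-1,1]^N$. For $\ii=(i_1,\dots,i_k)\in[N]^k$ we write $\partial_\ii f=\partial_{i_1}\cdots\partial_{i_k}f$ for its partial derivatives.

The second lemma is a version of the classical multilinear argument of Littlewood and Bohnenblust--Hille \cite{BH}, applied to the $k$th derivative at one point. A crude constant is enough. We use A.~Markov's inequality: a real polynomial $\varphi$ of degree at most $m$ satisfies $|\varphi'|\le m^2\max_{[-1,1]}|\varphi|$ on $[-1,1]$ \cite[Section 5.1]{BE}. Its application to gradients on the cube is standard; see \cite{FHKL}.

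\begin{Lemm}\label{deriv}
If $f$ has degree at most $m$ and $\|f\|_\infty\le1$, then for every $x\in\{\pm1\}^N$,
\[
\Big(\sum_{\ii\in[N]^k}|\partial_\ii f(x)|^p\Big)^{1/p}\le(4m^2)^k .
\]
\end{Lemm}

\begin{proof}
Given $I\subset[N]$, let $\varphi(t)$ be the value of $f$ at the point obtained from $x$ by multiplying the coordinates in $I$ by $t$. Then $\varphi'(1)=\sum_{i\in I}x_i\partial_if(x)$. Apply Markov's inequality with $I=\{i\colon x_i\partial_if(x)\ge0\}$ and with its complement. This gives
\begin{equation}\label{grad}
\sum_i|\partial_if(x)|\le2m^2\|f\|_\infty .
\end{equation}

Next we show that, for every $\ell\ge0$ and every $f$ of degree at most $m$,
\begin{equation}\label{mixed}
\sum_i\Big(\sum_{\jj\in[N]^\ell}|\partial_i\partial_\jj f(x)|^2\Big)^{1/2}\le(4m^2)^{\ell+1}\|f\|_\infty .
\end{equation}
The case $\ell=0$ follows from \eqref{grad}. For $u\in\{\pm1\}^N$ let $f_u=\sum_ju_j\partial_jf$. This function has degree at most $m$, and $\|f_u\|_\infty\le2m^2\|f\|_\infty$ by \eqref{grad}. By \eqref{khin} and the triangle inequality in $\ell_2$,
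\begin{align*}
\Big(\sum_{\jj\in[N]^{\ell+1}}|\partial_i\partial_\jj f(x)|^2\Big)^{1/2}
&\le2\Big(\sum_{\jj\in[N]^{\ell}}\big(\E_u|\partial_i\partial_\jj f_u(x)|\big)^2\Big)^{1/2}\\
&\le2\,\E_u\Big(\sum_{\jj\in[N]^{\ell}}|\partial_i\partial_\jj f_u(x)|^2\Big)^{1/2}.
\end{align*}
Summing over $i$ proves \eqref{mixed} by induction.

Finally, put $a_\ii=(4m^2)^{-k}|\partial_\ii f(x)|$ and $b_i=\big(\sum_{\ii\colon i_1=i}a_\ii^2\big)^{1/2}$. The array $(a_\ii)$ is symmetric, and $\sum_ib_i\le1$ by \eqref{mixed}. Whenever $a_\ii\ne0$, the arithmetic--geometric mean inequality for $k+1$ numbers gives
\[
(k+1)\,a_\ii^{\,p}\le b_{i_1}\cdots b_{i_k}+\frac{a_\ii^2}{b_{i_1}}+\dots+\frac{a_\ii^2}{b_{i_k}} .
\]
Summing over these $\ii$, we get $(k+1)\sum_\ii a_\ii^{\,p}\le(\sum_ib_i)^k+k\sum_ib_i\le k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
For $m=1$ both the radius and $r_{m,N}$ equal $1$, so let $m\ge2$. A nonzero $f\in\B^N_{=m}$ satisfies $\rho(f)^m=\|f\|_\infty/M_1(f)$.

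Suppose that $\|f\|_\infty=1$ and $2\le k\le m$. The functions $\partial_\ii f$, $\ii\in[N]^k$, are $(m-k)$-homogeneous, and each coefficient of $f$ occurs $m!/(m-k)!\ge1$ times among their coefficients. Lemma \ref{level}, H\"older's inequality for a sum of $N^k$ terms, and Lemma \ref{deriv} give
\begin{align*}
M_1(f)&\le\sum_\ii M_1(\partial_\ii f)
\le(4e)^{m/k}\binom N{m-k}^{1/2}\sum_\ii\|\partial_\ii f\|_p\\
&\le(4e)^{m/k}\binom N{m-k}^{1/2}N^{(k-1)/2}\Big(\E\sum_\ii|\partial_\ii f|^p\Big)^{1/p}\\
&\le(4e)^{m/k}\binom N{m-k}^{1/2}N^{(k-1)/2}\,(4m^2)^k .
\end{align*}
For $1\le j\le N$ we have $N\le j(N-j+1)$, that is, $N\binom N{j-1}\le j^2\binom Nj$. Hence $N^k\binom N{m-k}\le m^{2k}\binom Nm$, and
\[
r_{m,N}^{\,m}\,M_1(f)\le(4e)^{m/k}(4m^3)^k\le\exp\Big(\frac{3m}k+5k\log m\Big).
\]
Choose $k=\lceil\sqrt{m/\log m}\,\rceil$. Since $1<\sqrt{m/\log m}\le m$, we have $2\le k\le m$ and $k\le2\sqrt{m/\log m}$. The exponent is then at most $13\sqrt{m\log m}$, which proves the lower bound.

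The upper bound uses random signs, as in \cite{DMP}. Let $B=\binom Nm$ and $f=\sum_{|S|=m}\xi_Sx^S$, with independent uniform signs $\xi_S$. For each $x$, Hoeffding's inequality states that $\mathbb P(|f(x)|\ge t)\le2e^{-t^2/(2B)}$. Since $2^{N+1}e^{-2N}<1$, some choice of signs has $\|f\|_\infty\le2\sqrt{NB}$. As $M_1(f)=B$, we get $\rho(f)^m\le2\sqrt{N/B}=2r_{m,N}^{\,m}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hom}]
As in \cite{DMP}, we minimize over $1\le m\le N$. From $\binom Nm\le(eN/m)^m$ we obtain
\[
r_{m,N}^2\ge\frac{\log N}N\cdot\frac{e^{t-1}}t,\qquad t=\frac{\log N}m .
\]
The factor $e^{t-1}/t$ is always at least $1$, and for fixed $m$ it tends to infinity with $N$. Given $\varepsilon>0$, we have $e^{-13\sqrt{(\log m)/m}}\ge1-\varepsilon$ for all but finitely many $m$. Theorem \ref{thm:hom} therefore gives $\rho(\B^N_{\mathrm{hom}})\ge(1-\varepsilon)\sqrt{(\log N)/N}$ for large $N$.

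For the reverse inequality take $m=\lceil\log N\rceil$. Then $N^{1/m}\le e$, and by Stirling's formula
\[
\binom Nm^{1/m}\ge\frac{N-m}{(m!)^{1/m}}=(1+o(1))\frac{eN}{\log N}.
\]
Thus $2^{1/m}r_{m,N}\le(1+o(1))\sqrt{(\log N)/N}$.
\end{proof}

\end{document}
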